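\documentclass[aps,pra,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\rf}{\mathrm{rf}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}
\title{On the Slowest Possible Scattering of 1-D Wave Packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how slowly a wave packet scattered by a one-dimensional (1-D) barrier of thickness $L$ can approach its long-time limit. The barrier is bounded below by $-\kappa^2$ but has arbitrary height and shape. The squared error of the long-time amplitudes obeys an explicit $1/t$ bound that is the same for all such barriers. For an incident amplitude $p(k)$ on whose band the integer $N=\lfloor L\sqrt{k^2+\kappa^2}/\pi\rfloor$ is constant, the worst squared error is exactly $[2\pi c_N\max(|p|^2/k)+o(1)]/t$. Here $c_N$ is the best constant in an inequality for sums of $N$ exponentials, with $c_1=1/e$ and $c_N/N\to1$. For wider bands we obtain upper and lower bounds of the same form. The worst case is realized by a chain of coupled cavities. Four appendices contain the longer mathematical arguments.
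\end{abstract}

\maketitle

\section{Introduction}

Our aim is to find how long one may have to wait for the long-time formula of 1-D wave packet scattering to become accurate, when only the thickness of the barrier and a lower bound on its potential are known. Berk \cite{Berk} showed that the reflection amplitude of a packet tends to the product of its incident amplitude and the plane wave reflection amplitude. He illustrated the approach numerically for one barrier, but gave no error estimate. In reflectometry the barrier is the unknown, so an estimate that depends on its resonances is of limited use. Since resonances can be arbitrarily long lived, it is not evident that any other kind of estimate exists. We show that one does, and we find its best possible asymptotic form.

The rest of this Introduction fixes the setting and states the results, which are derived in Sec.~\ref{II}. Appendix \ref{A} collects estimates for free packets. Appendix \ref{B} counts the narrow resonances of an arbitrary barrier. Appendix \ref{C} treats exponential sums, and Appendix \ref{D} constructs the extremal barriers.

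\subsection{Packets, barriers, and the long-time limit}

We use units in which the Schr\"odinger equation is $i\partial_t\Psi=(-\partial_x^2+q)\Psi$. Fix $L>0$ and $\kappa\ge0$. Let $\Q$ be the class of real integrable $q$ that vanish outside $[0,L]$ and satisfy $q\ge-\kappa^2$. No upper bound or smoothness is imposed. The stationary state of energy $E=k^2$, $k>0$, is
\begin{equation}
\psi_k(x)=\begin{cases}e^{ikx}+r(k)e^{-ikx},&x\le0,\\ \tau(k)e^{ikx},&x\ge L,\end{cases}
\qquad |r|^2+|\tau|^2=1,
\end{equation}
and the packet with incident amplitude $p$ is
\begin{equation}\label{packet}
\Psi(x,t)=\frac1{\sqrt{2\pi}}\int_0^\infty p(k)\psi_k(x)e^{-ik^2t}\,dk .
\end{equation}
The initial position of the packet is contained in the phase of $p$. From scattering theory we need only the standard fact that $p\mapsto\Psi(\cdot,t)$ is an isometry of $L^2(0,\infty)$ into $L^2(\mathbb R)$ \cite{Yafaev}. Its adjoint is then a contraction, so that
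\begin{equation}\label{bessel}
\frac1{2\pi}\int_0^\infty|\langle\eta,\psi_k\rangle|^2dk\le\|\eta\|^2
\qquad\text{for }\eta\in L^2[0,L].
\end{equation}

Unless stated otherwise, $p$ is normalized, vanishes outside a band $[k_1,k_2]$ with $k_1>0$, and is absolutely continuous on the whole line with $p'\in L^2$. The last condition says that the incident packet has finite variance in position.

The amplitude for finding wave number $k\in\mathbb R$ at time $t$ is
\[
A(k,t)=\frac{e^{ik^2t}}{\sqrt{2\pi}}\int e^{-ikx}\Psi(x,t)\,dx .
\]
Up to normalization, $A(-k,t)$ with $k>0$ is Berk's $r(k,t)$. The long-time formula is
\begin{equation}\label{limit}
A(-k,\infty)=p(k)r(k),\qquad A(k,\infty)=p(k)\tau(k)\qquad(k>0).
\end{equation}
We study its squared error, together with the probability of finding the particle inside the barrier:
\begin{equation}
\Err_q(t)=\int_{-\infty}^\infty|A(k,t)-A(k,\infty)|^2dk,\qquad
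P_q(t)=\int_0^L|\Psi(x,t)|^2dx .
\end{equation}

\subsection{Packets, barriers, and the worst case}

The thickness and depth of the barrier enter through the mode count
\begin{equation}
N(k)=\Bigl\lfloor\frac L\pi\sqrt{k^2+\kappa^2}\Bigr\rfloor,\qquad N=N(k_2).
\end{equation}
Write $\Var g=\int|g'|$ for the total variation of $g$, and set
\begin{equation}
p_\infty=\max|p|,\qquad \Xi=2\pi(N+2)+3\ln\frac{k_2}{k_1},\qquad V=\Var p+\Xi\,p_\infty .
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{For every $q\in\Q$ and every $t>0$,}
\begin{equation}\label{R1}
\Err_q(t)\le\frac{6p_\infty V}{k_1t}+\frac{V\Var p}{4\pi k_1^3t^2}.
\end{equation}

To state the sharp result, call $F$ an \emph{exponential sum of order $m$} if $\prod_{j=1}^m(d/ds+iz_j)F=0$ for some $z_j$ with $\Ima z_j<0$. Put $c_0=0$ and
\begin{equation}\label{cm}
c_m=\sup\frac{|F(1)|^2}{\int_0^\infty|F(s)|^2ds},
\end{equation}
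where the supremum is over all nonzero sums of order $m$. Appendix \ref{C} shows that
\begin{equation}\label{cprop}
c_1=1/e,\qquad c_m+c_{m'}\le c_{m+m'},\qquad m/e\le c_m\le m,\qquad c_m/m\to1 .
\end{equation}
Finally, let $w(k)=\pi|p(k)|^2/k$ and $w_j=\sup\{w(k):N(k)\ge j\}$, and define
\begin{equation}
\Lambda_-=\sup_k c_{N(k)}w(k),\qquad
\Lambda_+=\min\Bigl\{c_N\max w,\ \sum_{j=1}^Nw_j\Bigr\}.
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{For every packet as above,}
\begin{equation}\label{R2}
2\Lambda_-\le\liminf_{t\to\infty}\,t\sup_{q\in\Q}\Err_q(t)\le\limsup_{t\to\infty}\,t\sup_{q\in\Q}\Err_q(t)\le2\Lambda_+ .
\end{equation}
\emph{In particular, if $w$ attains its maximum at a point $k_*$ with $N(k_*)=N$, then}
\begin{equation}\label{exact}
\boxed{\ \lim_{t\to\infty}\,t\sup_{q\in\Q}\Err_q(t)=2\pi c_N\max_k\frac{|p(k)|^2}{k}\ }.
\end{equation}
\emph{The same statements hold for $P_q$ with the constants halved. The lower bounds are realized by piecewise constant barriers. If $N=0$, then $\sup_q\Err_q(t)=O(t^{-2})$.}

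\medskip
The condition for \eqref{exact} holds whenever $N(k)$ is constant on the band. For $\kappa=0$ this means that the band lies between consecutive multiples of $\pi/L$. Such a band is narrow enough to resolve the thickness fringes of the film.

\section{Finite-time scattering of 1-D wave packets}\label{II}

The limit \eqref{limit} belongs to standard scattering theory \cite{Yafaev,RS}, and much is known about rates for a \emph{fixed} potential. Goldberg and Schlag \cite{GS}, for example, prove dispersive estimates on the line, with constants that depend on the potential. The closest explicit estimates known to us are those of Grummt and Vona \cite{Vona}. They bound the probability of remaining near a compactly supported radial potential by $Ct^{-3}$, with $C$ given in terms of the state, the potential, and its spectral properties. Such estimates cannot be uniform over $\Q$, as \eqref{R2} shows.

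Extremal problems over whole classes of structures have been studied for stationary quantities. Osting and Weinstein \cite{OW} maximize the lifetime of a single resonance. Miller \cite{Miller} bounds the delay--bandwidth product of a 1-D optical structure of given length. Churilov \cite{Churilov} has recently shown that the Bode--Fano matching bound is sharp for passive resonator networks. The principle that storage is limited by the number of available modes is familiar from this literature, and with Markov's inequality it suggests a $1/t$ law. We know of no earlier barrier-independent error bound for \eqref{limit}, nor of any determination of its constant.

Our tools are classical. They are Wigner's $R$-matrix and causality inequality \cite{WE,Wigner}, Feshbach's reduction \cite{Feshbach}, a lemma of Rosenblum \cite{Rosenblum}, and an inequality for exponential sums of the type studied by Borwein and Erd\'elyi \cite{BE,Erdelyi}. Below, constants $C$ and terms $O(\cdot)$ are independent of $q$ and $t$ unless we say otherwise.

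\subsection{Stationary states of an unknown barrier}\label{IIA}

Let $E_1<E_2<\cdots$ be the Dirichlet eigenvalues of $-\partial_x^2+q$ on $[0,L]$, with real orthonormal eigenfunctions $\phi_j$. Comparison with the constant potential $-\kappa^2$ gives
\begin{equation}\label{weyl}
E_j\ge(j\pi/L)^2-\kappa^2 ,
\end{equation}
so at most $N(k)$ eigenvalues are $\le k^2$. The vectors $v_j=(\phi_j'(0),-\phi_j'(L))^T$ are nonzero.

For $E$ not an eigenvalue and $b\in\mathbb C^2$, let $u$ solve $-u''+qu=Eu$ with $(u(0),u(L))^T=b$. Define a $2\times2$ matrix by $\sM(E)b=(u'(0),-u'(L))^T$. Green's formula shows that $\sM$ is real and symmetric for real $E$, and that
\begin{equation}\label{green}
\langle\phi_j,u\rangle=\frac{v_j^Tb}{E_j-E},\qquad
\sM(E)-\sM(\tilde E)=(E-\tilde E)\sum_j\frac{v_jv_j^T}{(E_j-E)(E_j-\tilde E)} .
\end{equation}
Thus $d\sM/dE\ge0$ on the real axis. At $E=-\kappa^2$ we have $(|u|^2)''=2|u'|^2+2(q+\kappa^2)|u|^2\ge0$, so $|u|\le|b|$ on $[0,L]$. Parseval's identity then gives a bound that does not involve $q$:
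\begin{equation}\label{sumrule}
\sum_j\frac{|v_j^Tb|^2}{(E_j+\kappa^2)^2}\le L|b|^2 .
\end{equation}

Now take $u=\psi_k$. Its boundary values are $b=e_1+S$, where $e_1=(1,0)^T$ and $S=(r,\tau e^{ikL})^T$ is a unit vector depending smoothly on $k>0$. Matching derivatives at $0$ and $L$ gives
\begin{equation}\label{match}
(\sM+ik)\,b=2ik\,e_1 .
\end{equation}

We next bound the variation of $S$, with primes denoting $d/dE$. Put $\sY=\sM/k$ and $\sZ=(1+\sY^2)^{-1/2}$. By \eqref{match}, $S=2i(\sY+i)^{-1}e_1-e_1$. The matrix $(\sY+i)^{-1}$ is $\sZ$ times a unitary matrix commuting with $\sZ$, and therefore $|S'|\le2\|\sZ\sY'\sZ\|$. Since $\sY'=\sM'/k-\sY/(2E)$ and $\|\sZ\sY\sZ\|\le\frac12$, we have $\sZ\sY'\sZ\ge-1/(4E)$. A symmetric $2\times2$ matrix bounded below by $-c\le0$ has norm at most its trace plus $3c$. Hence
\begin{equation}\label{Sprime}
|S'|\le2\Theta'+\frac3{2E},\qquad \Theta=\operatorname{tr}\arctan\sY\in(-\pi,\pi).
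\end{equation}

At $E_j$ the matrix $\sY$ has a simple pole with a residue of rank one. One of its eigenvalues jumps there from $+\infty$ to $-\infty$, and the other has the same finite limit from both sides. So $\Theta$ jumps by $-\pi$. There are at most $N$ such jumps in the band, and the integral of $\Theta'$ over the band is thus at most $2\pi+\pi N$. Integrating \eqref{Sprime}, we obtain
\begin{equation}\label{varS}
\int_{k_1}^{k_2}\Bigl|\frac{dS}{dk}\Bigr|\,dk\le\Xi,\qquad\text{and so}\qquad\Var(pS)\le V .
\end{equation}
Resonances can make $|dS/dk|$ arbitrarily large, but they cannot make its integral large.

\subsection{Wave packets at finite time}\label{IIB}

For a scalar or vector amplitude $g$ supported in the band, let
\[
u_g(y,t)=\frac1{\sqrt{2\pi}}\int g(k)e^{iky-ik^2t}dk
\]
be the corresponding free packet. The incident, reflected, and transmitted packets, regarded as free waves on the \emph{whole} line, are
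\[
\Psi_\inc=u_p(x,t),\qquad\Psi_\rf=u_{pr}(-x,t),\qquad\Psi_\tr=u_{p\tau}(x,t).
\]
Then $\Psi=\Psi_\inc+\Psi_\rf$ for $x<0$ and $\Psi=\Psi_\tr$ for $x>L$. By Plancherel's theorem, $\Err_q=\|\Psi-\Psi_\rf-\Psi_\tr\|^2$.

The weight of the outgoing waves that has not yet emerged from the barrier is
\[
W=\int_0^\infty|\Psi_\rf|^2dx+\int_{-\infty}^L|\Psi_\tr|^2dx=\int_{-\infty}^0|u_{pS}(y,t)|^2dy .
\]
We also need three smaller quantities,
\[
W_L=\int_{-L}^0|u_{pS}|^2dy\le W,\qquad
W_\inc=\int_{-\infty}^0|\Psi_\inc|^2dx,\qquad
X=\int_{-\infty}^0\overline{\Psi}_\inc\Psi_\rf\,dx .
\]
The estimates \eqref{A1}--\eqref{A3} of Appendix \ref{A}, combined with \eqref{varS}, give
\begin{equation}\label{small}
W\le\frac{p_\infty V}{k_1t},\qquad
|X|\le\frac{V\Var p}{16\pi k_1^3t^2},\qquad
W_L+W_\inc=O(t^{-2}).
\end{equation}

Since $\|\Psi\|^2=1=\|\Psi_\rf\|^2+\|\Psi_\tr\|^2$, splitting $\|\Psi\|^2$ over the three regions yields the exact relation
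\begin{equation}\label{conserve}
P_q+W_\inc+2\Rea X=W .
\end{equation}
Moreover,
\[
\Psi-\Psi_\rf-\Psi_\tr=\bigl[1_{[0,L]}\Psi-1_{x<0}\Psi_\tr-1_{x>L}\Psi_\rf\bigr]
+\bigl[1_{x<0}\Psi_\inc-1_{[0,L]}(\Psi_\rf+\Psi_\tr)\bigr].
\]
The first bracket has squared norm $P_q+W-W_L$, and the second has squared norm at most $W_\inc+2W_L$. Therefore
\begin{equation}\label{six}
\Err_q\le2(P_q+W_\inc)+2W+2W_L\le6W+4|X| .
\end{equation}
Inserting \eqref{small} proves Result 1.

The same decomposition, with \eqref{small} and \eqref{conserve}, shows that uniformly over $\Q$
\begin{equation}\label{equiv}
P_q=W+O(t^{-2}),\qquad\Err_q=2P_q+O(t^{-3/2}).
\end{equation}
The factor 2 has a simple meaning. The true state contains a trapped part that \eqref{limit} omits, and \eqref{limit} contains an equal weight that has not yet been emitted. To prove Result 2 it now suffices to bound $P_q$ from above and $W$ from below.

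\subsection{How much can a barrier hold?}\label{IIC}

For a function $G$ of energy, write $\hat G(s)=(2\pi)^{-1/2}\int G(E)e^{-iEs}dE$. If $G$ is absolutely continuous with compact support, integration by parts gives $|\hat G(s)|\le\Var G/|s|$. With $f=p/(2k)$, the packet \eqref{packet} is the transform of $f\psi_k$.

Let $E_*=((N+1)\pi/L)^2-\kappa^2$, which exceeds $k_2^2$. Let $n$ be the number of eigenvalues below $E_*$, so that $n\le N$ by \eqref{weyl}. On $[0,L]$, \eqref{green} gives
\[
\psi_k=\sum_{j\le n}a_j(E)\phi_j+U(E)b,\qquad
a_j=\langle\phi_j,\psi_k\rangle,\qquad
U(E)b=\sum_{j>n}\frac{v_j^Tb}{E_j-E}\,\phi_j .
\]
For $j>n$ and $E$ in the band, $E_j-E\ge c(E_j+\kappa^2)$ with $c=(E_*-k_2^2)/(E_*+\kappa^2)$. By \eqref{sumrule}, $U$ and $U'$ are therefore bounded uniformly in $q$. By \eqref{varS}, $fUb$ then has uniformly bounded variation, so its transform has norm $O(1/t)$.

Choose a unit vector $\eta=\sum_{j\le n}\eta_j\phi_j$ along the projection of $\Psi(\cdot,t)$ onto the first $n$ modes. Then
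\begin{equation}\label{PF}
P_q(t)=|F(t)|^2+O(t^{-2}),\qquad F(s)=\langle\eta,\Psi(\cdot,s)\rangle=\widehat{f\,\eta^*a}\,(s).
\end{equation}
If $N=0$ there is no term $F$, and \eqref{six} and \eqref{equiv} give $\Err_q=O(t^{-2})$, as stated in Result 2.

In general, take sequences $t_\nu\to\infty$ and $q_\nu\in\Q$ along which $tP_q(t)$ tends to $\limsup t\sup_qP_q(t)$. We suppress the index $\nu$. Appendix \ref{B} shows that, after passing to a subsequence, there are distinct energies $\omega_i\in[k_1^2,k_2^2]$ and integers $m_i\ge1$ with
\begin{equation}\label{count}
\sum_{\omega_i\le k^2}m_i\le N(k)\qquad\text{for all }k,
\end{equation}
such that the following hold for each small $\delta>0$ and all large $\nu$.
\begin{itemize}
\item[(i)] The vectors $a$ and $a'$ are bounded on the part of the band at distance at least $\delta/2$ from every $\omega_i$.
\item[(ii)] For $|E-\omega_i|\le\delta$ we have $a=R_i+H_i$, with $H_i$ and $H_i'$ bounded. The function $R_i$ is bounded in $L^2(\mathbb R)$. It is a vector polynomial of degree less than $m_i$ divided by a scalar polynomial of degree $m_i$ whose zeros have negative imaginary parts.
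\end{itemize}
These bounds, and the constants in the rest of this subsection, may depend on $\delta$ and on the subsequence but not on $\nu$.

Take smooth cutoffs $0\le\chi_i\le1$, with disjoint supports contained in $|E-\omega_i|\le\delta$, and equal to 1 for $|E-\omega_i|\le\delta/2$. Put $f_i=\chi_if$ and $F_i=\widehat{f_i\,\eta^*a}$. By (i), $F(t)=\sum_iF_i(t)+O(1/t)$. Plancherel's theorem and \eqref{bessel} give, as in Rosenblum's lemma,
\begin{equation}\label{rosen}
\int|F_i|^2ds=\int\chi_i^2\,w\,\frac{|\langle\eta,\psi_k\rangle|^2}{2\pi}\,dk\le\bar w_i\theta_i,
\qquad\theta_i\ge0,\quad\sum_i\theta_i\le1 ,
\end{equation}
where $\bar w_i$ is the maximum of $w$ over $|k^2-\omega_i|\le\delta$.

At late times $F_i$ is nearly an exponential sum. By (ii), the function $G_i=\widehat{\eta^*R_i}$ is bounded in $L^2$, vanishes for $s<0$, and is an exponential sum of order $m_i$ for $s>0$. Put $t_0=t^{2/3}$. For $s>t_0$, write $F_i=F_i^0+F_i^1$ with
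\begin{align*}
F_i^0(s)&=\frac1{\sqrt{2\pi}}\int_{-\infty}^{t_0}\hat f_i(\sigma)G_i(s-\sigma)\,d\sigma,\\
F_i^1(s)&=\frac1{\sqrt{2\pi}}\int_{t_0}^\infty\hat f_i(\sigma)G_i(s-\sigma)\,d\sigma+\widehat{f_i\,\eta^*H_i}\,(s).
\end{align*}
On $s>t_0$, $F_i^0$ satisfies the same differential equation as $G_i$. It is therefore an exponential sum of order $m_i$, and translating and rescaling \eqref{cm} gives
\begin{equation}\label{nik}
|F_i^0(t)|^2\le\frac{c_{m_i}}{t-t_0}\int_{t_0}^\infty|F_i^0|^2ds .
\end{equation}

Since $f_i'\in L^2$, the norms of $\hat f_i$ in $L^2(t_0,\infty)$ and $L^1(t_0,\infty)$ are $O(t_0^{-1})$ and $O(t_0^{-1/2})$, respectively. The last term of $F_i^1$ is $O(1/s)$. The Cauchy--Schwarz and Young inequalities thus give
\[
|F_i^1(t)|=O(t_0^{-1})=o(t^{-1/2}),\qquad\|F_i^1\|_{L^2(t_0,\infty)}=O(t_0^{-1/2})=o(1).
\]
With \eqref{rosen} and \eqref{nik}, it follows that $\sqrt t\,|F_i(t)|\le(c_{m_i}\bar w_i\theta_i)^{1/2}+o(1)$. We sum over $i$, apply the Cauchy--Schwarz inequality, and let $\nu\to\infty$ and then $\delta\to0$. The result is
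\begin{equation}\label{upper}
\limsup_{t\to\infty}\,t\sup_qP_q(t)\le\sum_ic_{m_i}\,w(\sqrt{\omega_i}).
\end{equation}

By \eqref{cprop} and \eqref{count}, the right side is at most $c_N\max w$. Alternatively, list the $\sqrt{\omega_i}$ in increasing order, each repeated $m_i$ times. By \eqref{count}, the $j$th entry $k$ has $N(k)\ge j$. Since $c_m\le m$, the right side of \eqref{upper} is also at most $\sum_jw_j$. This proves the upper bound in Result 2.

\subsection{The slowest barriers}\label{IID}

Fix $k_0\in(k_1,k_2)$ and an integer $m\ge1$ with $m\pi<L\sqrt{k_0^2+\kappa^2}$. Let $F$ be any nonzero exponential sum of order $m$, with exponents $z_j$, and define $B$ and $h$ by
\begin{equation}\label{blaschke}
B(z)=\prod_{j=1}^m\frac{z-\bar z_j}{z-z_j}=1+\int_0^\infty h(s)e^{izs}ds .
\end{equation}
Appendix \ref{D} constructs, for all large $t$, piecewise constant barriers $q_t\in\Q$ whose reflection amplitudes satisfy
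\begin{equation}\label{scaling}
r_t(k)\to-B(z)\qquad\text{as }t\to\infty\text{ and }t(k^2-k_0^2)\to z,
\end{equation}
for all but finitely many real $z$.

Let $\chi$ be smooth, normalized, and compactly supported in $(0,\infty)$. We test the reflected wave against the unit vector
\[
\chi_t(x)=(2k_0t)^{-1/2}e^{-ik_0x}\chi\bigl(x/(2k_0t)\bigr).
\]
Substituting $k=k_0+z/(2k_0t)$, for which $t(k^2-k_0^2)=z+z^2/(4k_0^2t)$, we find
\[
\sqrt t\,e^{ik_0^2t}\langle\chi_t,\Psi_\rf\rangle
=\frac1{\sqrt{4\pi k_0}}\int dz\,p(k)r_t(k)e^{-it(k^2-k_0^2)}\int d\sigma\,\overline{\chi(\sigma)}e^{-iz\sigma}.
\]
The inner integral is an integrable function of $z$, and $|pr_t|\le p_\infty$. By dominated convergence and Fourier inversion, the right side tends to
\[
-\sqrt{\frac{\pi}{k_0}}\;p(k_0)\int_0^\infty\overline{\chi(\sigma)}\,h(1+\sigma)\,d\sigma .
\]
Since $\chi_t$ is supported in $x>0$, we have $W\ge|\langle\chi_t,\Psi_\rf\rangle|^2$. Optimizing over $\chi$ and using \eqref{hankel} gives, for the barriers $q_t$,
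\begin{equation}
\liminf_{t\to\infty}tW\ge w(k_0)\int_1^\infty|h|^2ds\ge w(k_0)\frac{|F(1)|^2}{\int_0^\infty|F|^2ds}.
\end{equation}
Taking the supremum over $F$ yields $\liminf t\sup_qW\ge c_mw(k_0)$.

If $w(k)>0$ and $N(k)\ge1$, we may choose $m=N(k)$ and let $k_0$ decrease to $k$. Hence $\liminf t\sup_qW\ge\Lambda_-$. By \eqref{equiv} this proves \eqref{R2} and its counterpart for $P_q$. Under the condition stated for \eqref{exact} we have $\Lambda_-\ge c_N\max w\ge\Lambda_+$, which completes the proof of Result 2.

The slow convergence is already present in the reflection amplitude alone. For large $t$, $\chi_t$ is supported in $x>L$, where $\Psi-\Psi_\rf-\Psi_\tr=-\Psi_\rf$. The component of $\chi_t$ with positive wave numbers tends to zero in norm, while $\Err_q=O(1/t)$. The same test therefore gives
\begin{equation}
\liminf_{t\to\infty}\,t\sup_q\int_0^\infty|A(-k,t)-p(k)r(k)|^2dk\ge\Lambda_- .
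\end{equation}

\subsection{What does a detector see?}

A detector records intensities. Since $A(\cdot,t)$ and $A(\cdot,\infty)$ are unit vectors, the integral of $\bigl||A(k,t)|^2-|A(k,\infty)|^2\bigr|$ is at most $2\sqrt{\Err_q}$. This is $O(t^{-1/2})$ for all barriers at once.

With finite instrumental resolution the bound improves. Let $\rho(k)$ be a real, bounded, continuously differentiable resolution function, such as the Gaussian used in \cite{Berk}. We claim that
\begin{equation}\label{instr}
\sup_{q\in\Q}\Bigl|\int_0^\infty\rho(k)\bigl[|A(-k,t)|^2-|p(k)|^2|r(k)|^2\bigr]dk\Bigr|=O(1/t).
\end{equation}
Indeed, the integral equals $2\Rea\langle u_{\rho pr}(-x,t),\Psi-\Psi_\rf-\Psi_\tr\rangle$ plus a term bounded by $\Err_q\sup|\rho|$. On $x>0$ both factors in the inner product have norm $O(t^{-1/2})$, by \eqref{A2} and \eqref{R1}. On $x<0$ the second factor is $u_{p(1-\tau)}(x,t)$, and \eqref{A3} with \eqref{varS} bounds that contribution by $O(t^{-2})$. This proves \eqref{instr}.

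The constant in Result 2 is especially simple for a narrow packet on a thick film. Let $\kappa=0$, $k_2/k_1\to1$, and $k_1L\to\infty$. Then
\[
c_{N(k_1)}\,\frac{\pi p_\infty^2}{k_2}\le\Lambda_-\le\Lambda_+\le\frac{k_2}{k_1}\,Lp_\infty^2 ,
\]
so both $\Lambda_\pm$ are asymptotic to $Lp_\infty^2$. If also $\Var p=O(p_\infty)$, the explicit $1/t$ coefficient in \eqref{R1} is asymptotically six times the best possible one.

As an example, take Berk's Gaussian $|p|^2\propto e^{-(k-\bar k)^2/(\Delta k)^2}$, cut off smoothly in its far tails. In this regime, and in laboratory units, the worst case at long times is
\begin{equation}
\sup_q\Err_q(t)\simeq\frac{4L}{\sqrt\pi\,\Delta v\,t},
\end{equation}
where $\Delta v$ is $\hbar\Delta k$ divided by the particle mass. The time scale is set by the \emph{spread} in velocity. It is longer than the free transit time by a factor of order $\bar k/\Delta k$.

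We close with some remarks on the scope of these results. The map from $p$ to $\Psi-\Psi_\rf-\Psi_\tr$ has norm at most 2. By approximation, Result 1 therefore implies $\sup_q\Err_q(t)\to0$ for \emph{every} square integrable $p$. The lower bound on $q$ cannot be dropped from Result 1, because $\Lambda_-\to\infty$ as $\kappa\to\infty$. For a fixed barrier, $S$ is smooth and \eqref{A2} and \eqref{six} give $\Err_q=O(t^{-2})$ with a $q$-dependent constant. The worst barrier must therefore change with $t$, and in our construction its walls grow without bound.

We have not determined the exact limit when $N(k)$ increases between the peak of $w$ and the top of the band; there we have only \eqref{R2}. Nor does our argument give a rate for the convergence in \eqref{exact}.

\appendix

\section{Free wave packets}\label{A}

Let $g$ and $\tilde g$ be absolutely continuous on the line and vanish outside the band, and let $t>0$. We prove
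\begin{gather}
|u_g(y,t)|\le\frac{\Var g}{\sqrt{2\pi}\,(2k_1t+|y|)}\qquad(y\le0),\label{A1}\\
\int_{-\infty}^0|u_g|^2dy\le\frac{\|g\|_\infty\Var g}{k_1t},\qquad
\int_{-\infty}^0|u_g|^2dy\le\frac{C_g}{t^2}\ \ \text{if }g'\in L^2,\label{A2}\\
\Bigl|\int_{-\infty}^0\overline{u_g(x,t)}\,u_{\tilde g}(-x,t)\,dx\Bigr|\le\frac{\Var g\,\Var\tilde g}{16\pi k_1^3t^2}.\label{A3}
\end{gather}
In \eqref{A1} and \eqref{A2}, $g$ may be vector valued.

If $\gamma(k)$ is smooth, positive, and nonincreasing on the band, then
\begin{equation}\label{weight}
\Var(\gamma g)\le\gamma(k_1)\Var g .
\end{equation}
To see this, insert $|g(k)|\le\int_k^{k_2}|g'|$ into $\int(\gamma|g'|+|\gamma'||g|)$ and exchange the integrations. One integration by parts, with $\gamma=1/(2kt+|y|)$, now gives \eqref{A1}.

By \eqref{A1}, the integral in \eqref{A2} tends to zero as $t\to\infty$. The continuity equation then expresses it as a flux:
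\begin{equation}\label{flux}
\int_{-\infty}^0|u_g|^2dy=\int_t^\infty2\Ima\bigl(u_g^*\,\partial_yu_g\bigr)(0,s)\,ds
\le2\,\bigl\|\widehat{g/2k}\bigr\|_{L^2(t,\infty)}\bigl\|\widehat{g/2}\bigr\|_{L^2(t,\infty)} .
\end{equation}
If $g'\in L^2$, each norm on the right is $O(1/t)$, which is the second half of \eqref{A2}.

For the first half, observe that for $\ell>0$
\[
2\int(1-\cos\ell s)|\hat G|^2ds=\int|G(E+\ell)-G(E)|^2dE\le2\ell\,\|G\|_\infty\Var G .
\]
Average this over $0<\ell<2/t$. For $s\ge t$ the average of $1-\cos\ell s$ is at least $\frac12$, so
\[
\int_t^\infty|\hat G|^2ds\le\frac{2\|G\|_\infty\Var G}{t}.
\]
Applying this to both norms in \eqref{flux}, and using \eqref{weight} with $\gamma=1/k$, completes the proof of \eqref{A2}.

Finally, the integral in \eqref{A3} equals
\[
\frac i{2\pi}\iint\frac{\overline{g(k)}\,\tilde g(k')\,e^{i(k^2-k'^2)t}}{k+k'}\,dk\,dk' .
\]
Writing $1/(k+k')=\int_0^\infty e^{-(k+k')y}dy$ separates the variables. Integration by parts and \eqref{weight} give
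\[
\Bigl|\int g(k)\,e^{-ky-ik^2t}dk\Bigr|\le\frac{e^{-k_1y}\Var g}{2k_1t},
\]
and likewise for $\tilde g$. Integrating the product over $y$ yields \eqref{A3}.

\section{Counting narrow resonances}\label{B}

We prove \eqref{count} and properties (i) and (ii) of Sec.~\ref{IIC}. Let $\sD=\operatorname{diag}(E_1,\dots,E_n)$, and let $\Gamma$ be the real $2\times n$ matrix with columns $v_1,\dots,v_n$. Both are bounded uniformly in $q$, by $-\kappa^2<E_j<E_*$ and \eqref{sumrule}. Write
\[
\sM=\sM_0+\Gamma(\sD-E)^{-1}\Gamma^T,\qquad
\sM_0'=\sum_{j>n}\frac{v_jv_j^T}{(E_j-E)^2}.
\]

The matrix $\sM_0$ may be very large. It is real and symmetric on the real axis, however, and by \eqref{sumrule} its derivative is uniformly bounded on a fixed complex neighborhood of $[k_1^2,k_2^2]$. On a thin enough neighborhood $\Omega$, independent of $q$, we therefore have $\Ima(\sM_0+ik)\ge k_1/2$. Here $k=\sqrt E$, and $\Ima\mathsf X$ means $(\mathsf X-\mathsf X^*)/2i$. So $\sK=(\sM_0+ik)^{-1}$ is analytic on $\Omega$, with $\|\sK\|\le2/k_1$. For real $E$ and $\zeta\in\mathbb C^2$ it satisfies
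\begin{equation}\label{Kprop}
\sK-\sK^*=-2ik\,\sK^*\sK,\qquad|\sK'\zeta|\le C|\sK\zeta| ,
\end{equation}
the second relation following from $\sK'=-\sK(\sM_0+ik)'\sK$.

By \eqref{green} and \eqref{match}, $(\sD-E)a=\Gamma^Tb$ and $b=\sK(2ike_1-\Gamma a)$. Eliminating $b$ gives
\begin{equation}\label{fesh}
\sT(E)\,a=2ik\,\Gamma^T\sK e_1,\qquad\sT(E)=\sD-E+\Gamma^T\sK(E)\Gamma .
\end{equation}
This continues $a$ meromorphically to $\Omega$.

The zeros of $\det\sT$ in $\Omega$ lie strictly below the real axis. For suppose that $\sT(E)\xi=0$ with $\xi\ne0$ and $\Ima E\ge0$. Then
\[
0=\Ima(\xi^*\sT\xi)\le-|\xi|^2\Ima E-\tfrac12k_1|\sK\Gamma\xi|^2 ,
\]
so $\Gamma\xi=0$ and $\sD\xi=E\xi$. The Dirichlet eigenvalues are simple, so some $v_j$ would vanish, which is impossible.

Now consider a sequence $q_\nu$. By Montel's theorem we may pass to a subsequence along which $n$ is constant, $\sD$ and $\Gamma$ converge, and $\sK$ converges locally uniformly on $\Omega$. If $n=0$ there is nothing to prove. Denote the limits by a subscript $\infty$. The matrix $\sK_\infty$ may be singular and $\sD_\infty$ may have repeated entries, but \eqref{Kprop} and \eqref{weyl} survive the limit.

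Suppose that $\sT_\infty(\omega)\xi=0$ at a real $\omega$. Taking the imaginary part of $\xi^*\sT_\infty\xi$ and using \eqref{Kprop} gives $\sK_\infty\Gamma_\infty\xi=0$. By \eqref{Kprop} again, $\sK_\infty^*\Gamma_\infty\xi=0$ and $\sK_\infty'\Gamma_\infty\xi=0$. Consequently
\[
\sD_\infty\xi=\omega\xi,\qquad\sT_\infty(\omega)^*\xi=0,\qquad\sT_\infty'(\omega)\xi=-\xi .
\]
Let $d$ be the dimension of the kernel of $\sT_\infty(\omega)$. The second relation shows that $\sT_\infty(\omega)$ is the direct sum of zero on its kernel and an invertible matrix $\sT_\perp$ on the orthogonal complement. The third then gives
\[
\det\sT_\infty(\omega+\epsilon)=(-\epsilon)^d\,[\det\sT_\perp+O(\epsilon)] .
\]
The zero thus has order exactly $d$. By the first relation, $d$ is at most the multiplicity of $\omega$ as an eigenvalue of $\sD_\infty$. Let the $\omega_i$ be the zeros of $\det\sT_\infty$ in $[k_1^2,k_2^2]$, and let the $m_i$ be their orders. Then \eqref{count} follows from \eqref{weyl}.

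Choose $\delta$ so small that the closed discs $|E-\omega_i|\le2\delta$ are disjoint, lie in $\Omega$, and contain no other zeros of $\det\sT_\infty$. Near any compact subset of $\Omega$ on which $\det\sT_\infty\ne0$, \eqref{fesh} bounds $a$ uniformly for large $\nu$. Cauchy's estimate then gives (i).

By Hurwitz's theorem, for large $\nu$ the function $\det\sT$ has exactly $m_i$ zeros in the $i$th disc, and they tend to $\omega_i$. Let $R_i$ be the sum of the principal parts of $a$ at these zeros. It has the rational form stated in (ii), and
\[
R_i(E)=\frac1{2\pi i}\oint_{|\zeta-\omega_i|=\delta/2}\frac{a(\zeta)}{E-\zeta}\,d\zeta
\qquad\text{for }|E-\omega_i|>\delta/2 .
\]
Hence $|R_i(E)|\le C/|E-\omega_i|$ for $|E-\omega_i|\ge\delta$. The function $H_i=a-R_i$ is analytic in the disc and bounded on its rim, so $H_i$ and $H_i'$ are bounded for $|E-\omega_i|\le\delta$. On the real segment $|E-\omega_i|\le\delta$, $a$ is bounded in $L^2$ by \eqref{bessel}, and therefore so is $R_i$. Together with the bound outside the segment, this proves (ii).

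\section{Exponential sums}\label{C}

Inequalities of the type $c_m=O(m)$ are known. See \cite{BE}, Theorem 7.1 of \cite{Erdelyi}, and \cite{EMM}, where they appear as bounds on leverage scores. The argument by translation used below is also standard in that setting. We include short proofs because we need the precise constants on the half line. Norms here are those of $L^2(0,\infty)$, unless the function is supported elsewhere.

For $F=e^{-izs}$ with $\Ima z=-\gamma$, the ratio in \eqref{cm} is $2\gamma e^{-2\gamma}$. Thus $c_1=1/e$.

Next let $F$ and $\tilde F$ be normalized sums of orders $m$ and $m'$, with $F(1)=\alpha>0$ and $\tilde F(1)=\tilde\alpha>0$. The sum $\alpha F+\tilde\alpha e^{i\omega(s-1)}\tilde F$ has order $m+m'$ and equals $\alpha^2+\tilde\alpha^2$ at $s=1$. By the Riemann--Lebesgue lemma its squared norm tends to $\alpha^2+\tilde\alpha^2$ as $\omega\to\infty$. Hence $c_{m+m'}\ge c_m+c_{m'}$, and in particular $c_m\ge m/e$.

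For the upper bound, fix the $z_j$ and an orthonormal basis $F_1,\dots,F_m$ of the corresponding sums. Then $\mathcal K(s)=\sum_j|F_j(s)|^2$ is the maximum of $|F(s)|^2/\|F\|^2$ over this space. The shift $F\mapsto F(\cdot+\sigma)$, $\sigma>0$, preserves the space and does not increase norms. So $\mathcal K$ is nonincreasing, and $\mathcal K(1)\le\int_0^1\mathcal K\le m$.

To show that $c_m/m\to1$, take $\delta=e^{-2\gamma}=m^{-1/3}$ and $\ell=1+\delta$, and set
\[
F(s)=e^{-\gamma(s-1)}D(s),\qquad D(s)=\sum_{j=0}^{m-1}e^{2\pi ij(s-1)/\ell}.
\]
Then $F(1)=m$, and the integral of $|D|^2$ over a period is $m\ell$. At distance $d$ from the set $1+\ell\mathbb Z$ we have $|D|\le\ell/(2d)$, and on $[0,1-\delta]$ this distance is at least $\delta$. Splitting the half line at $1-\delta$ and at $2$ gives
\[
\|F\|^2\le\frac{e^{2\gamma}\ell^2}{2\delta}+m\ell\,e^{2\gamma\delta}+\frac{m\ell}{e^{2\gamma}-1}
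=m\bigl[1+O(m^{-1/3}\ln m)\bigr].
\]
This completes the proof of \eqref{cprop}.

Finally, let $F$, $B$, and $h$ be as in \eqref{blaschke}. The transform $\int_0^\infty Fe^{izs}ds$ is a polynomial of degree less than $m$ divided by $\prod_j(z-z_j)$. Dividing it by $B$ moves all its poles to the upper half plane. The quotient is therefore the transform of a function $G$ supported in $s<0$. Since $|B|=1$ on the real axis, $\|G\|=\|F\|$. From $F=G+h*G$ we get $F(1)=\int_{-\infty}^0h(1-\sigma)G(\sigma)\,d\sigma$, and hence
\begin{equation}\label{hankel}
|F(1)|^2\le\|F\|^2\int_1^\infty|h|^2ds .
\end{equation}

\section{The cavity chain}\label{D}

We construct barriers satisfying \eqref{scaling}. The algebraic step is the classical synthesis of a lossless ladder by a continued fraction; for its formulation in terms of Jacobi matrices see \cite{AT}.

Write $\prod_j(z-z_j)=\Pi_1(z)+i\Pi_2(z)$ with real polynomials $\Pi_1$ and $\Pi_2$. They are coprime, of degrees $m$ and $m-1$, with positive leading coefficients. The function
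\[
y=i\,\frac{1+B}{1-B}=\frac{\Pi_1}{\Pi_2}
\]
has positive imaginary part in the upper half plane, because $|B|<1$ there. It is thus an increasing linear function plus $m-1$ terms of the form $\gamma_j/(\zeta_j-z)$, with $\gamma_j>0$ and $\zeta_j$ real. The negative reciprocal of the sum of these terms is a function of the same kind as $y$, with degree one less. By induction,
\begin{equation}\label{cf}
y=\alpha\,d_1,\qquad d_j=z-\beta_j-\frac{\alpha_j^2}{d_{j+1}}\quad(1\le j<m),\qquad d_m=z-\beta_m ,
\end{equation}
with $\alpha>0$, $\alpha_j>0$, and $\beta_j$ real. Put $\alpha_0=\alpha_m=0$, and read $\alpha_m^2/d_{m+1}$ as zero.

Let $\mu=\sqrt{k^2+\kappa^2}$ and $\mu_0=\sqrt{k_0^2+\kappa^2}$, and introduce the small parameters
\[
\varepsilon=\frac{\pi}{2\mu_0^2t},\qquad\vartheta=\Bigl(\frac{\varepsilon\mu_0}{\alpha k_0}\Bigr)^{1/2}.
\]
The chain has $m$ cavities between points $0=x_0<\cdots<x_m$. The potential is $-\kappa^2$ in each cavity, and there is a wall $\lambda_j\delta(x-x_j)$ at each $x_j$. We choose the lengths $\ell_j=x_j-x_{j-1}$ and the strengths as
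\begin{gather*}
\mu_0\ell_j=\pi-\delta_{j1}\vartheta-\varepsilon(\beta_j+\alpha_{j-1}+\alpha_j),\\
\lambda_0=\mu_0\cot\vartheta,\qquad
\lambda_j=\frac{\mu_0}{\varepsilon\alpha_j}\quad(0<j<m),\qquad
\lambda_m=\varepsilon^{-2}.
\end{gather*}
For large $t$ all of these are positive, and $x_m\to m\pi/\mu_0<L$.

Suppose that $t(k^2-k_0^2)\to z$, where the real number $z$ is not a zero or pole of any $d_j$. Then
\[
\mu\ell_j=\pi-\delta_{j1}\vartheta+\varepsilon(z-\beta_j-\alpha_{j-1}-\alpha_j)+o(\varepsilon).
\]
We follow $Z=\mu\psi_k/\psi_k'$ from right to left. Crossing a cavity and crossing a wall have the respective effects
\[
Z\mapsto\frac{Z-\tan\mu\ell_j}{1+Z\tan\mu\ell_j},\qquad
Z\mapsto\frac{Z}{1-\lambda_jZ/\mu}.
\]
We claim that, for $1\le j\le m$,
\begin{equation}\label{ind}
Z(x_j-)=\varepsilon\bigl(\alpha_j^2/d_{j+1}-\alpha_j\bigr)+o(\varepsilon).
\end{equation}
For $j=m$ this holds because $\psi_k'/\psi_k=ik-\varepsilon^{-2}$ just to the left of the last wall. If it holds for some $j\ge2$, crossing the $j$th cavity and using \eqref{cf} gives
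\[
Z(x_{j-1}+)=\varepsilon(\alpha_{j-1}-d_j)+o(\varepsilon).
\]
Crossing the next wall then gives \eqref{ind} for $j-1$, and the claim follows.

The first cavity similarly gives $Z(0+)=\tan[\vartheta-\varepsilon d_1+o(\varepsilon)]$. Just to the left of the entrance wall, therefore,
\[
\frac{\psi_k'}{\psi_k}=\mu\cot[\vartheta-\varepsilon d_1+o(\varepsilon)]-\mu_0\cot\vartheta
=\frac{\mu_0\varepsilon d_1}{\vartheta^2}+o(1)=k_0y(z)+o(1).
\]
The left side equals $ik(1-r)/(1+r)$. Hence $r\to(i-y)/(i+y)=-B(z)$.

It remains to remove the delta functions. Replace each wall by a rectangle of height $\lambda_j/\Delta$ on $[x_j,x_j+\Delta]$, added to the cavity potential. For fixed $t$ the transfer matrix of the chain, and with it $r$, converges uniformly on the band as $\Delta\to0$. Choose $\Delta$ so that $x_m+\Delta<L$ and $r$ changes by less than $1/t$ on the band. The resulting barrier $q_t$ is piecewise constant, belongs to $\Q$, and satisfies \eqref{scaling}.

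\end{document}
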